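\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HHom}{\mathcal{H}om}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ga}{\Gamma}
\newcommand{\sub}{\subset}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\title{A direct construction of constant families of $t$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $S$ be schemes of finite type over a field. A theorem of Polishchuk attaches a ``constant'' $t$-structure on the bounded derived category of coherent sheaves $D(X\times S)$ to every bounded $t$-structure on $D(X)$ that is Noetherian or is a tilt of a Noetherian one. We give a short proof of the full theorem. The $t$-structure is defined on quasicoherent complexes for all $S$ at once, and the coherence of its truncations is deduced from Hilbert's basis theorem by descending induction. No reduction to a smooth base and no gluing are needed.
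\end{abstract}

\maketitle

\centerline{\sc Introduction}

\medskip

To speak of families of objects in the heart of a $t$-structure on $D(X)$, parametrized by a scheme $S$, one wants a matching $t$-structure on $D(X\times S)$. Abramovich and Polishchuk \cite{AP} constructed it for smooth varieties and Noetherian hearts. The main theorem of Polishchuk's paper \cite{P} (Theorem 3.3.6 there) extends this to all $X$ and $S$ of finite type over a field and to all $t$-structures that are close to Noetherian. The purpose of this note is to give a simpler proof of that theorem, with the same hypotheses and conclusions (see Theorem \ref{main-thm}).

The proof in \cite{P} moves through a sequence of bases. It starts from the $t$-structure over $\P^r$, which is obtained in \cite{AP} as a limit of $t$-structures glued along semiorthogonal decompositions. This is localized to $\A^r$, then induced on closed subschemes of $\A^r$, and finally glued over an affine covering of $S$. The versions in \cite{BCZ} and in \cite{BLMNPS}, sec.~5, build on this construction. A shortcut is known for smooth affine bases. Antieau, Gepner and Heller treat the affine line directly by Hilbert's basis theorem, in the setting of stable $\infty$-categories (\cite{AGH}, Proposition 3.14), and Wei treats all smooth algebras (\cite{W}, Theorem 3.1). The argument of \cite{AGH} is the closest predecessor of ours. It depends on showing that Noetherian objects of a large heart are compact, which fails for singular $S$ even if $X$ is a point. So to reach the full theorem from it one still has to induce, to glue, and to analyze projective bases.

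We work with the given base from the start. First, an adjunction argument produces the constant $t$-structure on $D_{qc}(X\times S)$ for every $S$ (see Proposition \ref{qc-prop}). It remains to see that its truncations preserve coherence, and this is a local question on $S$. The main point is that for affine $S$ and a Noetherian heart, the property of being bounded with Noetherian cohomology objects is {\it the same for the constant $t$-structure and for the standard one} (see Corollary \ref{coh-cor}). Both implications are instances of one short lemma, which uses descending induction in place of finite resolutions and so does not notice singularities (see Lemma \ref{finite-lem}). The close to Noetherian case follows because a subobject of a Noetherian object is Noetherian. The formula for a projective base, which was the starting point in \cite{AP} and \cite{P}, comes last and is read off from the affine cone.

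Apart from standard facts on coherent sheaves and $t$-structures, we quote only the existence of the $t$-structure generated by a set of objects \cite{AJS}, which is needed even to state the theorem. Everything else is proved below, but several ingredients are not new. The use of \cite{AJS} in this problem is due to \cite{AP} and \cite{P}. Base change for quasicoherent $t$-structures also appears in \cite{HL} and in Theorem 5.3 of \cite{BLMNPS}, and the link between locality and stability under tensor products goes back to \cite{AJS}, sec.~5. Our induction starts from the fact that a bounded $t$-structure on $D(X)$ is at finite distance from the standard one. This is a theorem of Neeman (\cite{N}, sec.~8; see also \cite{BCMPZ}), whose paper also uses finite distance to transfer approximations from one $t$-structure to another. Over a field we give an elementary proof with Koszul complexes (see Lemma \ref{distance-lem}). Categorical forms of Hilbert's basis theorem are found in \cite{Swan}, \cite{AZ} and \cite{AP}; we follow Gordan's classical argument with leading monomials. The descending induction is modeled on Serre's proof of the finiteness of cohomology in \cite{FAC}, and passing to the affine cone is likewise a classical device.

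\medskip

\noindent{\it Notation}. Schemes are of finite type over a field $k$ and need not be separated. We write $D_{qc}(Y)$ for the unbounded derived category of quasicoherent sheaves on $Y$, or equivalently of $\OO_Y$-modules with quasicoherent cohomology (\cite{St}, Tag 09T4). Its full subcategory of complexes with bounded coherent cohomology is $D(Y)$. The functors $f_*$, $f^*$ and $\otimes$ are derived. The subscript $st$ marks the standard $t$-structure, and $\HH^i$ denotes cohomology sheaves. The symbols $H^i$, $\tau^{\le n}$, $\tau^{\ge n}$ refer to the other $t$-structure under discussion. The projections of $X\times S$ to $X$ and $S$ are $p$ and $q$, for every $S$. The right orthogonal of a subcategory $\PP$ is $\PP^\perp$.

\section{$t$-structures at finite distance}

\subsection{Noetherian objects for a pair of $t$-structures}

We use the formalism of \cite{BBD}, sec.~1.3, and the terminology of \cite{P}. Given a $t$-structure on a triangulated category $\DD$, we set $\DD^{[a,b]}=\DD^{\ge a}\cap\DD^{\le b}$, where one of $a$, $b$ may be infinite. An object is {\it bounded} if it lies in $\DD^{[a,b]}$ for some finite $a$ and $b$. The $t$-structure is {\it nondegenerate} if all objects are bounded; this forces $\cap_n\DD^{\le n}=\cap_n\DD^{\ge n}=0$. It is {\it Noetherian} if its heart is, and {\it close to Noetherian} if
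$$\DD_0^{\le -1}\sub\DD^{\le 0}\sub\DD_0^{\le 0}$$
for some Noetherian $t$-structure $(\DD_0^{\le 0},\DD_0^{\ge 0})$.

\begin{defi}
Two $t$-structures on $\DD$ are {\it within distance $N$} if $\DD_1^{\le 0}\sub\DD_2^{\le N}$ and $\DD_1^{\ge 0}\sub\DD_2^{\ge -N}$. An object of $\DD$ is {\it finite} for a $t$-structure if it is bounded and its cohomology objects are Noetherian objects of the heart.
\end{defi}

Taking orthogonals shows that being within distance $N$ is a symmetric relation. Noetherian objects of an abelian category are closed under subobjects, quotients and extensions, so finite objects form a triangulated subcategory. For the standard $t$-structure on $D_{qc}(Y)$ this subcategory is $D(Y)$.

\begin{lem}\label{finite-lem}
Consider two $t$-structures on $\DD$ within distance $N$, and let $\CC_1$ be the heart of the first. Suppose that every nonzero object of $\CC_1$ receives a nonzero morphism from an object of $\CC_1$ that is finite for both $t$-structures. Then every object that is finite for the first $t$-structure is finite for the second.
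\end{lem}

\begin{proof}
Let $H^i_2$ be the cohomology functors of the second $t$-structure. Since $\CC_1\sub\DD_2^{[-N,N]}$, it is enough to show that $H^i_2M$ is Noetherian for every Noetherian $M\in\CC_1$ and every $i$. This is clear for $i>N$. Assume that it holds for $i+1$ and all such $M$.

Let $M'\sub M$ be maximal among the subobjects for which $H^i_2M'$ is Noetherian. If $M'\ne M$, choose a nonzero morphism $P\to M/M'$ with $P\in\CC_1$ finite for both $t$-structures. Let $K$ be its kernel and $M''/M'$ its image. Then $K$ is Noetherian, and hence so is $H_2^{i+1}K$. The exact sequences
$$H^i_2P\to H^i_2(M''/M')\to H^{i+1}_2K,\qquad H^i_2M'\to H^i_2M''\to H^i_2(M''/M')$$
show that $H^i_2M''$ is Noetherian, contrary to the choice of $M'$. Thus $M'=M$.
\end{proof}

\subsection{Distance to the standard $t$-structure}

The next lemma is a special case of Neeman's theorem \cite{N}. We prove it by testing against complexes supported at closed points, all built from the same finite list of sheaves.

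\begin{lem}\label{distance-lem}
Every nondegenerate $t$-structure on $D(X)$ is within some finite distance $N$ of the standard one.
\end{lem}

\begin{proof}
Since $X$ has a finite affine covering, it is enough to bound the degrees of cohomology sheaves over one affine open subset $j:U\to X$. Let $t_1,\ldots,t_r$ generate the $k$-algebra $\OO(U)$. Let $G_i\sub\HH^0(j_*\OO_U)$ be the coherent subsheaf generated by the monomials of degree $\le i$ in the $t_l$. Then $G_i|_U=\OO_U$ and $t_lG_i\sub G_{i+1}$. Choose $c$ such that $G_0,\ldots,G_r\in D^{[-c,c]}(X)$.

Let $x\in U$ be a closed point. Its residue field $\kappa$ is finite over $k$, and $x$ is closed in $X$. The elements $u_l=t_l\otimes 1-1\otimes t_l(x)$ of $B=\OO(U)\otimes_k\kappa$ generate a maximal ideal $\mathfrak n$ lying over $x$, with $B/\mathfrak n=\kappa$. They define a Koszul complex
$$G_0\otimes_k\kappa\to G_1\otimes_k\kappa^r\to\ldots\to G_r\otimes_k{\textstyle\bigwedge^r_\kappa}\kappa^r$$
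on $X$, placed in degrees $0,\ldots,r$, which belongs to $D^{[-c,c+r]}(X)$. Over $U$ it is the Koszul complex of $u_1,\ldots,u_r$ in $B$, so there its cohomology sheaves are sums of copies of the skyscraper sheaf $\kappa$ at $x$, not all zero. As $\{x\}$ and $X\setminus U$ are disjoint closed sets, the part supported at $x$ splits off as a nonzero direct summand
$$K_x\in D^{[-c,c+r]}(X).$$
Morphisms to and from $K_x$ can be computed on $U$.

Let $F\in D^{\le 0}(X)$ with $F|_U\neq 0$, and let $m$ be the largest integer with $\HH^mF|_U\ne 0$. Pick a closed point $x\in U$ in the support of this sheaf, and let $e\le r$ be the smallest integer with $\HH^eK_x\ne 0$. Then
$$\Hom(F[m],K_x[e])=\Hom(\HH^mF|_U,\HH^eK_x|_U)\ne 0.$$
Since $F[m]\in D^{\le -m}(X)$ and $K_x[e]\in D^{\ge -c-r}(X)$, we get $m\le c+r$.

Now let $F\in D^{\ge 0}(X)$, and let $x\in U$ be a closed point in the support of some $\HH^mF$. The complex $R\Hom(K_x,F)$ is obtained from the complex of $B$-modules $R\Ga(U,F)\otimes_k\Hom_k(\kappa,k)$ by taking successively the cones of $u_1,\ldots,u_r$. The initial complex has finitely generated cohomology, and its $m$-th cohomology is nonzero at $\mathfrak n$. By Nakayama's lemma these properties pass from a complex $C$ to the cone of $u_l:C\to C$, because the $m$-th cohomology of the cone contains $H^m(C)/u_lH^m(C)$. Hence $\Hom(K_x,F[m])\ne 0$. Since $K_x\in D^{\le c+r}(X)$ and $F[m]\in D^{\ge -m}(X)$, we get $m\ge -c-r$.
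\end{proof}

\section{Constant $t$-structures on quasicoherent complexes}

From now on we fix a nondegenerate $t$-structure on $D(X)$, with heart $\CC$, and an integer $N$ as in Lemma \ref{distance-lem}. No Noetherian hypothesis on $\CC$ is made in this section.

\subsection{Extension to $D_{qc}(X)$}\label{ext-sec}

A {\it pre-aisle} is a full subcategory closed under extensions and under $F\mapsto F[1]$. We need three general facts about a scheme $Y$.

\medskip

\noindent
(A) Let $\PP\sub D_{qc}(Y)$ be an essentially small pre-aisle. Then $D_{qc}(Y)$ has a $t$-structure, said to be {\it generated} by $\PP$, for which $D^{\le 0}$ is the smallest pre-aisle containing $\PP$ and closed under direct sums, and $D^{\ge 1}=\PP^\perp$. This holds in the derived category of any Grothendieck category, by Theorem 3.4 and Lemma 3.1 of \cite{AJS}.\footnote{The reference in \cite{P} is to Theorem A.1 of \cite{AJS}. As noted in \cite{Li}, that theorem assumes that the generators are compact. Theorem 3.4 has no such assumption.}

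\smallskip

\noindent
(B) Let $G\in D(Y)$. If $F\in D_{qc}(Y)$ is bounded below, then $R\HHom(G,F)\in D_{qc}(Y)$. For fixed $n$, the functor $\Hom(G,-)$ commutes with direct sums of objects of $D_{st}^{\ge n}$. Indeed, $G$ is locally a bounded above complex of free modules of finite rank, and $R\Ga(Y,-)$ commutes with direct sums.

\smallskip

\noindent
(C) If $F\in D_{qc}(Y)$ and $\HH^iF\ne 0$, then there is a nonzero morphism $E[-i]\to F$ with $E$ a coherent sheaf. One takes for $E$ a coherent subsheaf of the $i$-cocycles not contained in the coboundaries.

\medskip

Let $(D_{qc}^{\le 0}(X),D_{qc}^{\ge 0}(X))$ be the $t$-structure generated by $D^{\le 0}(X)$, and let $\CC_{qc}$ be its heart. By (A) the inclusion $D(X)\sub D_{qc}(X)$ is $t$-exact. In particular, $\CC$ is a full subcategory of $\CC_{qc}$, closed under kernels and cokernels.

\begin{lem}\label{ext-lem}
This $t$-structure on $D_{qc}(X)$ is within distance $N$ of the standard one. The subcategories $D_{qc}^{[a,b]}(X)$ are closed under direct sums, so the truncation functors commute with direct sums.
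\end{lem}

\begin{proof}
The pre-aisle $D_{st}^{\le N}$ is closed under direct sums and contains $D^{\le 0}(X)$, so it contains $D_{qc}^{\le 0}(X)$. If $F\in D_{qc}^{\ge 0}(X)$ and $\HH^iF\ne 0$, then (C) gives a nonzero morphism to $F$ from an object $E[-i]\in D^{\le N+i}(X)$, whence $i\ge -N$. Finally, $D_{qc}^{\le 0}(X)$ is closed under direct sums by definition, and $D_{qc}^{\ge 0}(X)=D^{\le -1}(X)^\perp$ is closed under them by (B).
\end{proof}

\subsection{Construction over an arbitrary base}

For an affine open subset $U$ of a scheme $S$ consider the functor
$$\Ga_U:D_{qc}(X\times S)\to D_{qc}(X),\qquad \Ga_UF=p_*(F|_{X\times U}).$$
The projection $X\times U\to X$ is affine. So $\Ga_U$ commutes with direct sums and is $t$-exact for the standard $t$-structures, and $\Ga_UF=0$ only if $F|_{X\times U}=0$.

\begin{prop}\label{qc-prop}
For every $S$ there is a $t$-structure on $D_{qc}(X\times S)$ such that all the functors $\Ga_U$ are $t$-exact, where $D_{qc}(X)$ carries the $t$-structure of section \ref{ext-sec}.
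\end{prop}

\begin{proof}
Take the $t$-structure generated by the pre-aisle
$$\PP=\{P\in D(X\times S)\ |\ \Ga_UP\in D_{qc}^{\le 0}(X)\text{ for all affine open }U\sub S\}.$$
Each $\Ga_U$ is right $t$-exact, since it commutes with direct sums. We have to check that $\Hom(G,\Ga_UF)=0$ for $G\in D^{\le 0}(X)$ and $F\in\PP^\perp$.

By Lemma \ref{ext-lem}, $\PP$ contains $D(X\times S)\cap D_{st}^{\le -N}$. Hence $F$ is bounded below by (C), and the complex $R=q_*R\HHom(p^*G,F)$ lies in $D_{qc}(S)$ by (B). If $E$ is a coherent sheaf on $S$, then $p^*G\otimes q^*E\in\PP$, because each $\Ga_U(p^*G\otimes q^*E)\simeq G\otimes_kE(U)$ is a direct sum of copies of $G$. Therefore
$$\Hom(E[i],R)\simeq\Hom(p^*G\otimes q^*E[i],F)=0\quad\text{for }i\ge 0.$$
By (C) this gives $R\in D_{st}^{\ge 1}$, and so $\Hom(G,\Ga_UF)\simeq H^0(U,R)=0$.
\end{proof}

We call this the {\it constant $t$-structure} on $D_{qc}(X\times S)$ and denote its heart by $\CC_{qc,S}$.

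\begin{cor}\label{qc-cor}
(i) For any affine open covering $S=\cup_iU_i$,
$$D_{qc}^{[a,b]}(X\times S)=\{F\ |\ \Ga_{U_i}F\in D_{qc}^{[a,b]}(X)\text{ for all }i\}.$$

\noindent
(ii) The constant $t$-structure is within distance $N$ of the standard one. The functor $p^*$, restriction to $X\times V$ for an open $V\sub S$, and tensoring with $q^*L$ for a line bundle $L$ on $S$ are $t$-exact.

\noindent
(iii) If $S$ is affine, then every nonzero $M\in\CC_{qc,S}$ receives a nonzero morphism from $p^*G$ for some $G\in\CC$. In particular, every nonzero object of $\CC_{qc}$ receives a nonzero morphism from an object of $\CC$.
\end{cor}

\begin{proof}
(i) The functors $\Ga_{U_i}$ commute with truncations, and an object killed by all of them is zero.

\noindent
(ii) All of this follows from (i) and Lemma \ref{ext-lem}. For $p^*$ use the isomorphism $\Ga_Up^*G\simeq G\otimes_k\OO(U)$, and for $q^*L$ use a covering that trivializes $L$.

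\noindent
(iii) The object $p_*M\in\CC_{qc}$ is nonzero, so it is not in $D_{qc}^{\ge 1}(X)=D^{\le 0}(X)^\perp$. A nonzero morphism $G'\to p_*M$ with $G'\in D^{\le 0}(X)$ factors through $G=H^0G'$. Now use adjunction.
\end{proof}

\section{Constant $t$-structures on coherent complexes}

\subsection{Hilbert's basis theorem and coherence}

Throughout this subsection we assume that $\CC$ is Noetherian and that $S=\Spec A$ is affine.

\begin{lem}\label{sub-lem}
(i) Every $G\in\CC$ is a Noetherian object of $\CC_{qc}$.

\noindent
(ii) Let $Q_0\sub Q_1\sub\ldots$ be subobjects of $Q\in\CC_{qc}$ such that $\oplus_nQ_n\to Q$ is surjective. If a morphism $f:Q\to Q'$ in $\CC_{qc}$ is injective on every $Q_n$, then it is injective.
\end{lem}

\begin{proof}
(i) It is enough to show that every subobject $M\sub G$ lies in $\CC$. Among the subobjects of $G$ that lie in $\CC$ and are contained in $M$, choose a maximal one $G'$. If $G'\ne M$, then Corollary \ref{qc-cor}(iii) gives a nonzero morphism $G''\to M/G'\sub G/G'$ with $G''\in\CC$. Its image lies in $\CC$, and the preimage of this image in $G$ contradicts the maximality of $G'$.

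\noindent
(ii) Let $Q_\infty\in D_{qc}^{\le 0}(X)$ be the homotopy colimit of the $Q_n$, that is, the cone of the endomorphism $1-\mathrm{shift}$ of $\oplus_nQ_n$. By (B),
$$\Hom(G,Q_\infty)=\varinjlim\Hom(G,Q_n)\quad\text{for all }G\in D(X).$$
Taking $G\in D^{\le -1}(X)$ we see that $Q_\infty\in\CC_{qc}$. The surjection $\oplus_nQ_n\to Q$ factors through a surjection $g:Q_\infty\to Q$. The same formula shows that $\Hom(G,fg)$ is injective for all $G\in\CC$, so $\ker(fg)=0$ by Corollary \ref{qc-cor}(iii). As $g$ is surjective, $f$ is injective.
\end{proof}

\begin{prop}\label{Hilbert-prop}
For every $G\in\CC$ the object $p^*G$ is Noetherian in $\CC_{qc,S}$.
\end{prop}

\begin{proof}
Write $A$ as a quotient of $k[x_1,\ldots,x_r]$, and order the monomials in the $x_l$ first by degree and then lexicographically. This order is compatible with multiplication, and each monomial has finitely many predecessors.

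For a subobject $M\sub p^*G$ put $Q=p_*(p^*G/M)\in\CC_{qc}$. The algebra $A$ acts on $Q$, and adjunction gives a morphism $\eta:G\to Q$. Since $Q$ is a quotient of $p_*p^*G\simeq G\otimes_kA$, the morphisms $m\eta:G\to Q$, where $m$ runs over the monomials, are jointly surjective. Let $Q_{\le m}$ (resp., $Q_{<m}$) be the sum of the images of $m'\eta$ for $m'\le m$ (resp., $m'<m$). Define the subobject of ``leading coefficients''
$$I_m(M)=(m\eta)^{-1}(Q_{<m})\sub G,\quad\text{so that}\quad Q_{\le m}/Q_{<m}\simeq G/I_m(M).$$
Multiplication by a monomial $m'$ sends $Q_{<m}$ into $Q_{<mm'}$. Hence $I_m(M)\sub I_{mm'}(M)$.

If $M\sub M'$, then $I_m(M)\sub I_m(M')$, and equality for all $m$ implies $M=M'$. Indeed, in that case the map $Q\to Q'=p_*(p^*G/M')$ induces isomorphisms $Q_{\le m}/Q_{<m}\to Q'_{\le m}/Q'_{<m}$. So it is injective on each $Q_{\le m}$, and then on $Q$ by Lemma \ref{sub-lem}(ii). This means that $p_*(M'/M)=0$.

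Suppose that $M_1\subsetneq M_2\subsetneq\ldots$ is an infinite chain in $p^*G$. Choose monomials $m_i$ with $I_{m_i}(M_i)\ne I_{m_i}(M_{i+1})$. Every sequence of natural numbers has a nondecreasing subsequence. Applying this to each of the $r$ exponents in turn, we find an infinite set of indices in which $m_i$ divides $m_j$ whenever $i<j$. For such $i<j$,
$$I_{m_i}(M_i)\subsetneq I_{m_i}(M_{i+1})\sub I_{m_j}(M_j).$$
We obtain an infinite strictly increasing chain in $G$, contradicting Lemma \ref{sub-lem}(i).
\end{proof}

\begin{cor}\label{coh-cor}
An object of $D_{qc}(X\times S)$ belongs to $D(X\times S)$ if and only if it is finite for the constant $t$-structure.
\end{cor}

\begin{proof}
The constant and the standard $t$-structures are within distance $N$. For $G\in D(X)$ the object $p^*G$ is finite for both of them, by Proposition \ref{Hilbert-prop} and the $t$-exactness of $p^*$. By Corollary \ref{qc-cor}(iii), every nonzero object of $\CC_{qc,S}$ receives a nonzero morphism from some $p^*G$ with $G\in\CC$. Likewise, every nonzero quasicoherent sheaf $M$ on $X\times S$ receives a nonzero morphism from the sheaf $p^*G$, where $G$ is a nonzero coherent subsheaf of $p_*M$. So Lemma \ref{finite-lem} applies in both directions.
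\end{proof}

\subsection{The main theorem}

A $t$-structure on $D(X\times S)$ is {\it local over $S$} if, for each open $V\sub S$, restriction to $X\times V$ is $t$-exact for some $t$-structure on $D(X\times V)$. The following statement is Theorem 3.3.6 of \cite{P}.

\begin{thm}\label{main-thm}
Let $X$ and $S$ be schemes of finite type over $k$. Suppose that $D(X)$ is equipped with a nondegenerate $t$-structure that is close to Noetherian.

\noindent
(i) The subcategories
$$D^{[a,b]}(X\times S)=\{F\in D(X\times S)\ |\ \Ga_UF\in D_{qc}^{[a,b]}(X)\text{ for all affine open }U\sub S\},$$
where $\Ga_UF=p_*(F|_{X\times U})$, define a $t$-structure on $D(X\times S)$. It is nondegenerate, close to Noetherian and local over $S$, and it is Noetherian if the $t$-structure on $D(X)$ is. It suffices to impose the displayed condition for the members $U$ of one affine open covering of $S$. The functor $p^*:D(X)\to D(X\times S)$ is $t$-exact.

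\noindent
(ii) If $S$ is projective and $L$ is an ample line bundle on $S$, then
$$D^{[a,b]}(X\times S)=\{F\in D(X\times S)\ |\ p_*(F\otimes q^*L^n)\in D^{[a,b]}(X)\text{ for all }n\gg 0\}.$$
\end{thm}

\begin{proof}
(i) Choose a Noetherian $t$-structure with $D_0^{\le -1}(X)\sub D^{\le 0}(X)\sub D_0^{\le 0}(X)$. It is within distance $1$ of the given one, hence nondegenerate. We mark everything built from it by the subscript $0$. The two inclusions pass to the generated $t$-structures on $D_{qc}(X)$, and then by Corollary \ref{qc-cor}(i) to the constant ones:
\begin{equation}\label{close-eq}
D_{qc,0}^{\le -1}(X\times S)\sub D_{qc}^{\le 0}(X\times S)\sub D_{qc,0}^{\le 0}(X\times S).
\end{equation}

We claim that $\tau^{\le 0}F\in D(X\times S)$ for every $F\in D(X\times S)$. Truncation commutes with restriction to open subsets of $S$, so we may assume that $S$ is affine. By \eqref{close-eq}, in the exact triangle
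$$\tau^{\le 0}F\to F\to\tau^{\ge 1}F\to\ldots$$
the first term is in $D_{qc,0}^{\le 0}$ and the third is in $D_{qc,0}^{\ge 0}$. Hence $H_0^i(\tau^{\le 0}F)$ vanishes for $i>0$ and embeds into $H_0^iF$ for $i\le 0$. By Corollary \ref{coh-cor} the objects $H^i_0F$ are Noetherian. So the bounded object $\tau^{\le 0}F$ has Noetherian $H_0^i$ for all $i$, and the same corollary proves the claim.

Thus the constant $t$-structure restricts to $D(X\times S)$. Corollary \ref{qc-cor}(i) gives its description, in terms of all affine open subsets or of one covering. Corollary \ref{qc-cor}(ii) shows that it is nondegenerate and local over $S$, and that $p^*$ is $t$-exact. If $\CC$ is Noetherian, then by Corollary \ref{coh-cor} an increasing chain of subobjects of an object in the new heart stabilizes over each member of a finite affine covering of $S$, and so it stabilizes. In general, this argument shows that the $t$-structure on $D(X\times S)$ with subscript $0$ is Noetherian. By \eqref{close-eq}, ours is close to Noetherian.

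\medskip

\noindent
(ii) Write $F(n)=F\otimes q^*L^n$, and let $\tau$ stand for either $\tau^{\ge b+1}$ or $\tau^{\le a-1}$. We have to show, for $F\in D(X\times S)$, that $\tau F=0$ if and only if $\tau p_*(F(n))=0$ for $n\gg 0$.

Choose $d>0$ and sections $s_1,\ldots,s_r$ of $L^d$ whose nonvanishing loci $U_l$ are affine and cover $S$. Consider the total space $\rho:T=\Spec_S(\oplus_{n\ge 0}L^n)\to S$ of $L^{-1}$. The $s_l$ are functions on $T$ and define a morphism $\pi:T\to\A^r$. Since they generate $L^d$, the morphism $(\rho,\pi):T\to S\times\A^r$ is finite, so $\pi$ is proper. Let $W_l\sub\A^r$ be the locus where the coordinate $x_l$ is invertible. Then $\pi^{-1}(W_l)$ is the spectrum of $\oplus_{n\in\Z}H^0(U_l,L^n)$.

Set $M=(\id_X\times\pi)_*(\id_X\times\rho)^*F$. This is an object of $D(X\times\A^r)$, because $\rho$ is flat and $\pi$ is proper. By the projection formula,
$$\Ga_{\A^r}M\simeq\bigoplus_{n\ge 0}p_*(F(n)),\qquad \Ga_{W_l}M\simeq\bigoplus_{n\in\Z}\Ga_{U_l}(F(n)).$$
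Truncation commutes with the functors $\Ga$, with direct sums and with twists, so
\begin{equation}\label{cone-eq}
\Ga_{\A^r}(\tau M)\simeq\bigoplus_{n\ge 0}\tau p_*(F(n)),\qquad
\Ga_{W_l}(\tau M)\simeq\bigoplus_{n\in\Z}\Ga_{U_l}((\tau F)(n)).
\end{equation}
The second isomorphism shows that $\tau F=0$ if and only if $\tau M$ is supported on $X\times\{0\}$.

By (i), $\tau M$ lies in $D(X\times\A^r)$. So if it is supported on $X\times\{0\}$, then $\Ga_{\A^r}(\tau M)$ lies in $D(X)$, and the first sum in \eqref{cone-eq} has only finitely many nonzero terms. Conversely, suppose that this sum has only finitely many nonzero terms. Each $x_l$ acts on it by raising $n$ by $d$, hence nilpotently. Then each $x_l$ acts nilpotently on the cohomology sheaves of $\tau M$, and $\tau M$ is supported on $X\times\{0\}$.
\end{proof}

\end{document}
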